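\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbf Z}
\newcommand\NN{\mathbf N}
\newcommand\PP{\mathbf P}
\newcommand\nn{\mathbf n}
\newcommand\one{\mathbf 1}
\newcommand\FF{\mathcal F}
\newcommand\GG{\mathcal G}
\newcommand\KK{\mathcal K}
\newcommand\OO{\mathcal O}
\newcommand\Lb{\overline L}
\newcommand\an[1]{\langle #1\rangle}
\DeclareMathOperator\reg{reg}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\Supp{Supp}
\DeclareMathOperator\ann{ann}

\title{Optimal bounds for syzygies in terms of multigraded regularity}
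\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Botbol and Chardin bounded the degrees of the syzygies of a multigraded module in terms of its regularity region. We sharpen their theorem for any base ring, grading group and support ideal.

On a product of projective spaces, we characterize the degrees in which a module with a prescribed finitely generated regularity region can have a $j$-th syzygy. The criterion is the existence of a certain complex of monomial matrices, in one variable for each factor. It gives a closed formula for two factors, and a formula in terms of simplicial homology for any number of factors when the corners of the region are far apart. The optimal bound turns out to depend on the characteristic of the field.
\end{abstract}

\maketitle

\section{Introduction.}

Over a standard graded polynomial ring, Castelnuovo-Mumford regularity can be read either on local cohomology or on Betti numbers \cite{EG}. In particular, it gives the best possible bound for the degrees of syzygies. For a finer grading, regularity becomes a region in the grading group. It was defined by Hoffman and Wang \cite{HW} in the bigraded case, by Maclagan and Smith \cite{MS} in the toric case, and by Botbol and Chardin \cite{BC} for any base ring and support ideal. We ask exactly what this region says about the degrees of syzygies.

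We first fix notation. Let $S$ be a commutative ring, $G$ an abelian group and
\[
R:=S[X_{i,l}\ \vert\ 1\le i\le m,\ 1\le l\le n_i],\qquad \deg X_{i,l}=\mu_i\in G,
\]
with $S$ in degree $0$. Let $B_i$ be the ideal generated by the $i$-th block of variables, and $B\subseteq B_1+\cdots+B_m$ a finitely generated graded ideal. Define $\pi:\ZZ^m\to G$ by $\pi(e_i)=\mu_i$. Set $|\lambda|:=\sum\lambda_i$, $\nn:=(n_1,\dots,n_m)$, $n:=|\nn|$, and
\[
\Lambda:=\{\lambda\in\ZZ^m\ \vert\ 0\le\lambda\le\nn\},\qquad \Lambda_j:=\{\lambda\in\Lambda\ \vert\ |\lambda|=j\}.
\]
Local cohomology means \v Cech cohomology. For a graded module $M$, a degree $u$ lies in $\reg_B(M)$ if
\begin{itemize}
\item $H^0_B(M)_{u+\pi(\nu)}=0$ for $0\ne\nu\in\NN^m$, and
\item $H^q_B(M)_{u+\pi(\nu-\nu')}=0$ for $q\ge1$ and $\nu,\nu'\in\NN^m$ with $|\nu'|\le q-1$.
\end{itemize}
Writing $\Supp$ for the set of degrees of the nonzero components and $\complement$ for complements, Botbol and Chardin proved \cite[Theorems 4.7 and 4.9]{BC}:
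\begin{align}
\Supp\Tor_j^R(M,S)&\subseteq \pi(\Lambda_{j+1})+\complement\reg_B(M) &&\text{if } j<n,\label{BC1}\\
\Supp\Tor_j^R(M,S)&\subseteq \mu_i+\pi(\Lambda_{j})+\complement\reg_B(M) &&\text{if } B\subseteq\sqrt{B_i+\ann M}.\label{BC2}
\end{align}

The closest later work concerns products of projective spaces. Over a field, Bruce, Cranton Heller and Sayrafi \cite{BCHS} proved that a finitely generated module without $B$-torsion is $u$-regular if and only if $M_{\ge u}$ has a quasilinear resolution generated in degree $u$. This describes what a single regular degree implies for the corresponding truncation. Chardin and Holanda \cite{CH} obtained exact relations between the supports of Tor and of local cohomology, after taking unions over all homological degrees and adding $-\NN^m$. In this article the homological degree is fixed and the whole region is used.

\medskip
Our first result, Theorem \ref{general}, holds for all $S$, $G$ and $B$. To exclude a degree $a$, the bound \eqref{BC1} requires regularity at $a-\pi(\lambda)$ for every $\lambda\in\Lambda_{j+1}$. We show that some of these conditions can be dropped, provided the monomial ideal generated by the dropped $t^\lambda$ has a resolution whose shifts satisfy an explicit inequality. This contains \eqref{BC1}, \eqref{BC2} and the quasilinearity of truncations. For a standard multigrading over a field and $2\le j<n$, it gives the optimal bound for $u$-regular modules with respect to \emph{every} ideal $B$ (Corollary \ref{onedegree}).

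We then turn to $\PP^{n_1-1}\times\cdots\times\PP^{n_m-1}$ over a field $k$, with $B=\bigcap B_i$. For a nonempty finite union $U$ of translates of $\NN^m$, the optimal bound is
\[
\Sigma_j(U):=\bigcup\,\{\Supp\Tor^R_j(M,k)\ \vert\ M\text{ finitely generated},\ U\subseteq\reg_B(M)\}.
\]
Our main result, Theorem \ref{exact}, characterizes $\Sigma_j(U)$ for all $U$ and $j$, by means of $\ZZ^m$-graded free complexes over $k[t_1,\dots,t_m]$ with homology of finite length. It has the following explicit consequences.
\begin{itemize}
\item For two factors, $\Sigma_j(U)$ is given by a closed formula for every $U$ (Theorem \ref{two}).
\item For any number of factors, if the corners of $U$ are far apart, membership in $\Sigma_j(U)$ is decided by one homology group of an explicit simplicial complex (Theorem \ref{hochster}).
\item The set $\Sigma_2(U)$ can depend on the characteristic of $k$ (Example \ref{rp2}). Hence no formula in $U$, $\nn$ and $j$ alone, such as \eqref{BC1} or \eqref{BC2}, is optimal in general.
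\end{itemize}

\begin{exmp}
On $\PP^3\times\PP^3$, consider third syzygies of degree $(3,3)$. Let $U_1$ have minimal elements $(2,0),(0,1)$, and let $U_2$ have minimal elements $(2,0),(1,1),(0,2)$. The bounds \eqref{BC1} and \eqref{BC2} allow such a syzygy in both cases. Truncating at one of these minimal elements changes the relevant term of the Koszul complex, so \cite{BCHS} does not apply directly. By Theorem \ref{two}, the syzygy is impossible for $U_1$ and does occur for $U_2$.
\end{exmp}

For $m\ge3$ and an arbitrary region, our criterion is exact but we do not turn it into an algorithm (Question \ref{question}). For non-standard gradings we prove only the upper bounds.

\medskip
Section 2 filters the Koszul complex by multidegree and proves the upper bounds. The exactness along a block of variables used there already underlies \cite[Lemma 4.8]{BC}, and it is the counterpart of the exactness of strands of Tate resolutions \cite{EES,BE}. The subcomplexes of the Koszul complex given by a single inequality $\lambda\le\alpha$ were used in \cite{BCHS}. Section 3 proves the main theorem. Its passage from free complexes to sheaves is in the spirit of the pairing of Eisenbud and Erman \cite{EE}. Section 4 gives the explicit formulas.

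\section{Local cohomology and graded Betti numbers}

Throughout this section $M$ is a graded $R$-module, $a\in G$, and $U\subseteq\reg_B(M)$ is stable under addition of the $\mu_i$. We set
\[
D:=\{\lambda\in\ZZ^m\ \vert\ a-\pi(\lambda)\in U\},\qquad D^+:=D+\{e_1,\dots,e_m\}.
\]
These are lower sets for the componentwise order. We will often assume that
\begin{equation}\label{star}\tag{$*$}
\text{for each }\lambda\in\Lambda_j\text{ there is an $i$ with }\lambda+e_i\in D .
\end{equation}
This implies $\Lambda_j\subseteq D$, and $H^0_B(M)_{a-\pi(\lambda)}=0$ for $\lambda\in\Lambda_j$.

For $\sigma\subseteq[m]:=\{1,\dots,m\}$, put $B_\sigma:=\sum_{i\in\sigma}B_i$, and let $\lambda_\sigma$ agree with $\lambda$ on $\sigma$ and vanish elsewhere. Write $\one:=(1,\dots,1)$, ${\uparrow}\lambda:=\lambda+\NN^m$, ${\downarrow}\lambda:=\lambda-\NN^m$ and $x^+:=\max(x,0)$.

\subsection{Subquotients of the Koszul complex}

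The Koszul complex on all the variables is $K=\bigoplus_{\lambda\in\Lambda}K_\lambda$, where $K_\lambda$ involves $\lambda_i$ variables of the $i$-th block. It sits in homological degree $|\lambda|$ and is generated in degree $\pi(\lambda)$. Call a set $V$ \emph{convex} if it is a difference of two lower sets. Then $K_V:=\bigoplus_{\lambda\in V\cap\Lambda}K_\lambda$ is a subquotient complex of $K$. For a bounded complex $Y$ of graded modules, set
\[
Y\an V:=(K_V\otimes_RY)_a ,
\]
indexed homologically. Thus $H_jM\an\Lambda=\Tor_j^R(M,S)_a$, and $H_pY\an\lambda$ is a sum of copies of $H^{|\lambda|-p}(Y)_{a-\pi(\lambda)}$.

A lower subset $W$ of $V$ gives an exact sequence $0\to Y\an W\to Y\an V\to Y\an{V\setminus W}\to0$. Consequently, \emph{$H_pY\an V=0$ as soon as $H_pY\an\lambda=0$ for all $\lambda\in V\cap\Lambda$}. We use this repeatedly.

Let $\check C$ be the \v Cech complex of $M$ on generators of $B$. Let $N$ be obtained by deleting its first term $M$, indexed so that $0\to N[-1]\to\check C\to M\to0$ is exact. Then $H^q(N)=H^{q+1}_B(M)$ for $q\ge1$.

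We call $V$ a \emph{$\sigma$-cylinder} if, for $\lambda\in\Lambda$, the condition $\lambda\in V$ does not involve the coordinates in $\sigma$.

\begin{lem}\label{cyl}
If $B\subseteq\sqrt{B_\sigma+\ann M}$ and $V$ is a convex $\sigma$-cylinder, then $N\an V$ is exact. In particular $N\an\Lambda$ is exact.
\end{lem}

\begin{proof}
The complex $K_V$ is the tensor product of a bounded free complex with the Koszul complex on the generators of $B_\sigma$. The latter is exact on $M_f$ for every $f\in B$, since $B_\sigma$ generates the unit ideal of $(R/\ann M)_f$.
\end{proof}

Fix a set $E$ of indices $i$ such that $B\subseteq\sqrt{B_i+\ann M}$; it may be empty. Define
\begin{gather*}
\delta(\lambda):=\inf_{\nu\in D^+}\Big(\sum_{i\in E}\min\{(\lambda_i-\nu_i)^+,\,n_i-1\}+\sum_{i\notin E}(\lambda_i-\nu_i)^+\Big),\\
h(\lambda):=|\lambda|-\delta(\lambda).
\end{gather*}
Both functions are nondecreasing, and $h(\lambda)\le|\lambda|$. Moreover
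\begin{equation}\label{hlow}
\nu\in D,\ \nu\le\lambda,\ \nu\neq\lambda\quad\Longrightarrow\quad h(\lambda)\ge|\nu|+1 .
\end{equation}

\begin{lem}\label{amp}
For $\lambda\in\ZZ^m$ and $q>\delta(\lambda)$ one has $H^q(N)_{a-\pi(\lambda)}=0$. Equivalently on $\Lambda$, $H_pN\an\lambda=0$ for $p<h(\lambda)$.
\end{lem}

\begin{proof}
Fix $\nu\in D^+$. For $\rho\subseteq E$ we prove the vanishing whenever
\[
q>\sum_{i\in\rho}(n_i-1)+\sum_{i\notin\rho}(\lambda_i-\nu_i)^+,
\]
by induction on $|\rho|$. If $\rho=\emptyset$, write $\nu=\nu'+e_l$ with $\nu'\in D$. Then $q\ge1$ and $q\ge\sum(\lambda_i-\nu'_i)^+$, so regularity at $a-\pi(\nu')$ gives $H^{q+1}_B(M)_{a-\pi(\lambda)}=0$.

Now let $i\in\rho$, set $b:=a-\pi(\lambda)$, and choose $c\ge1$ with $\lambda_i-c\le\nu_i$. The Koszul complex on the $c$-th powers of the variables of the $i$-th block gives an exact sequence of complexes
\[
0\to N_b\to N_{b+c\mu_i}^{\,n_i}\to\cdots\to N_{b+n_ic\mu_i}\to0 .
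\]
So it suffices that $H^{q-l+1}(N)_{b+lc\mu_i}=0$ for $1\le l\le n_i$. This is the induction hypothesis for $\rho\setminus\{i\}$ and $\lambda-lce_i$.
\end{proof}

Say that $\lambda\in\NN^m$ is \emph{relevant} if $B\not\subseteq\sqrt{\sum_{\lambda_i=0}B_i+\ann M}$, and set
\[
\kappa(\lambda):=\max\{h(\lambda_\sigma)+m-|\sigma|\ \vert\ [m]\setminus E\subseteq\sigma\subseteq[m]\}\ \ge\ h(\lambda).
\]

\begin{lem}\label{up}
If $\lambda\in\NN^m$ is not relevant, $N\an{{\uparrow}\lambda}$ is exact. In all cases, $H_pN\an{{\uparrow}\lambda}=0$ for $p<\kappa(\lambda)$.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{cyl}. For the second, let $V_\sigma$ be the set of $\nu\in\NN^m$ with $\nu_i\ge\lambda_i$ exactly for $i\in\sigma$. If $i\in\sigma\cap E$, then $V_{\sigma\setminus\{i\}}$ is a lower subset of the $\{i\}$-cylinder $V_{\sigma\setminus\{i\}}\cup V_\sigma$. Hence $H_pN\an{V_\sigma}\simeq H_{p-1}N\an{V_{\sigma\setminus\{i\}}}$. It follows that
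\[
H_pN\an{{\uparrow}\lambda}\simeq H_{p-m+|\sigma|}N\an{V_\sigma}\qquad\text{for }\sigma\supseteq[m]\setminus E .
\]
As $h\ge h(\lambda_\sigma)$ on $V_\sigma$, Lemma \ref{amp} concludes.
\end{proof}

\subsection{From $B$-regularity to Betti numbers}

We identify an upper set $J\subseteq\NN^m$ with a monomial ideal of $S[t_1,\dots,t_m]$, and consider the following conditions.
\begin{enumerate}
\item[(A)] For $\lambda\in\Lambda_j$ one has $H^0_B(M)_{a-\pi(\lambda)}=0$, and $M_{a-\pi(\lambda)}=0$ if $\lambda\in J$.
\item[(B)] $\Lambda_{j+1}\subseteq D\cup J$.
\end{enumerate}
Condition (A) holds if \eqref{star} holds and $J$ does not meet $\Lambda_j$.

\begin{lem}\label{subq}
Assume \textup{(A)} and \textup{(B)}, and let $V:=\NN^m\setminus J$. Then $\Tor_j^R(M,S)_a$ is a subquotient of $H_jN\an V\simeq H_{j+1}N\an J$.
\end{lem}

\begin{proof}
The isomorphism holds because $N\an\Lambda$ is exact. By (A), $H_jM\an J=0$, so $H_jM\an V$ maps onto $\Tor_j^R(M,S)_a$. It remains to show that $H_j\check C\an V=0$, since then $H_jM\an V$ embeds in $H_jN\an V$.

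Let $\lambda\in V\cap\Lambda$. We need $H_B^{|\lambda|-j}(M)_{a-\pi(\lambda)}=0$. This is clear if $|\lambda|<j$, and is part of (A) if $|\lambda|=j$. Otherwise choose $\nu\in\Lambda_{j+1}$ with $\nu\le\lambda$. Then $\nu\notin J$, so $\nu\in D$ by (B), and the vanishing follows from regularity at $a-\pi(\nu)$.
\end{proof}

\begin{thm}\label{general}
Let $J$ satisfy \textup{(A)} and \textup{(B)}, and let $F_\bullet$ be a finite $\NN^m$-graded free resolution of the ideal $J$. If
\[
\kappa(\lambda)\ge j+p+2\quad\text{for every $p$ and every relevant shift $\lambda$ of }F_p,
\]
then $\Tor_j^R(M,S)_a=0$.
\end{thm}

\begin{proof}
Choose homogeneous bases of the $F_p$, and write $\lambda_g$ for the degree of a basis element $g$. The scalar coefficients of the differential of $F_\bullet$, together with the projections $K_{{\uparrow}\lambda}\to K_{{\uparrow}\lambda'}$ for $\lambda\le\lambda'$, define a complex
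\[
0\to K_J\to\bigoplus_{g\in F_0}K_{{\uparrow}\lambda_g}\to\bigoplus_{g\in F_1}K_{{\uparrow}\lambda_g}\to\cdots .
\]
Its part indexed by $\nu\in\Lambda$ is the tensor product of $K_\nu$ with the $S$-dual of the split exact complex $(F_\bullet\to J)_\nu$. It therefore stays exact after tensoring with $N$. By Lemma \ref{up}, $H_{j+1+p}N\an{{\uparrow}\lambda_g}=0$ for $g\in F_p$. Hence $H_{j+1}N\an J=0$, and Lemma \ref{subq} applies.
\end{proof}

\begin{rem}\label{recover}
The choice $J=0$ gives \eqref{BC1}. For \eqref{BC2}, let $J$ be generated by the $\lambda\in\Lambda_{j+1}$ with $\lambda_i=0$. No shift of its Taylor resolution is relevant.

Next let $G=\ZZ^m$, $\mu_i=e_i$ and $B\subseteq\bigcap B_i$. Suppose that $M=M_{\ge u}$, $u\in\reg_B(M)$ and $H^0_B(M)=0$. For $a=u+\alpha$ with $0\ne\alpha\in\NN^m$, take $E=[m]$ and $J=(t_1^{\alpha_1+1},\dots,t_m^{\alpha_m+1})$. Only the last shift $\alpha+\one$ can be relevant. If $\sigma$ is the support of $\alpha$, then \eqref{hlow} gives $\kappa(\alpha+\one)\ge|\alpha|+1+m-|\sigma|$. So $\Tor_j^R(M,S)_a=0$ when $\sum(\alpha_i-1)^+\ge j$. This is the quasilinearity in \cite[Theorem A]{BCHS}, over any base ring.
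\end{rem}

The next result needs no hypothesis on $B$.

\begin{cor}\label{onedegree}
Let $m\ge2$ and $2\le j<n$. Set $\epsilon_i:=0$ if $B\subseteq B_{[m]\setminus\{i\}}$ and $\epsilon_i:=1$ otherwise, and let $\alpha_i:=\min\{j+\epsilon_i,n_i\}$.
\begin{enumerate}
\item If $u\in\reg_B(M)$, then $\Tor_j^R(M,S)$ vanishes in all degrees in $u+\pi(\alpha+\NN^m)$.
\item If $S=k$ is a field, $G=\ZZ^m$ and $\mu_i=e_i$, every other degree lies in $\Supp\Tor_j^R(M,k)$ for some finitely generated $M$ with $u\in\reg_B(M)$.
\end{enumerate}
\end{cor}

For comparison, \eqref{BC1} gives (1) with all $\epsilon_i$ replaced by $1$.

\begin{proof}
(1) Take $U=\reg_B(M)$, so that $\alpha\in D$. Every $\lambda\in\Lambda_j$ satisfies $\lambda\le\alpha$, and $|\alpha|>j$, so \eqref{star} holds. Let $J$ be generated by the $t_i^{j+1}$ with $\epsilon_i=0$ and $n_i>j$. Then (A) and (B) hold. The shifts of $F_p$ are vectors $(j+1)\one_\sigma$ with $|\sigma|=p+1$. They are not relevant for $p=0$. For $p\ge1$, \eqref{hlow} applied to $j\one_\sigma\in D$ gives $\kappa\ge j(p+1)+1\ge j+p+2$.

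(2) Suppose that $a_i-u_i<\alpha_i$. If $a_i-u_i<\min\{j,n_i\}$, choose $\lambda\in\Lambda_j$ with $\lambda_i=\min\{j,n_i\}$, and take $M=k$ in degree $a-\lambda$.

Otherwise $a_i-u_i=j<n_i$ and $\epsilon_i=1$. For some finite extension $k'$ of $k$, there is then a graded surjection $R\otimes_kk'\to k'[x]$, with $\deg x=e_i$, that does not kill $B$. Take $M=k'[x]$, generated in degree $a-je_i$. Its only local cohomology is $H^1_B(M)=H^1_{(x)}(M)$, which lives in degrees with $i$-th coordinate less than $u_i$. So $u\in\reg_B(M)$. As $j\le n_i-1$, the Koszul resolution of $M$ shows that $\Tor_j^R(M,k)_a\neq0$.
\end{proof}

\section{The optimal bound on a product of projective spaces}

From now on $S=k$ is a field, $G=\ZZ^m$, $\mu_i=e_i$, $B=\bigcap B_i$ and $X:=\prod\PP^{n_i-1}$. We take $E=[m]$ and $0\le j\le n$. The set $U$ is a nonempty finite union of translates of $\NN^m$. The set $D=a-U$ and the functions $\delta$ and $h$ depend only on $U$, $a$ and $\nn$.

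Let $P:=k[t_1,\dots,t_m]$, and let $L$ be a $\ZZ^m$-graded complex of free $P$-modules with homogeneous bases. Setting all $t_i=1$ gives a complex of vector spaces $\Lb$ whose differential does not increase the shifts. For convex $V$, the basis elements with shift in $V$ thus span a subquotient complex $\Lb\an V$. The component of degree $\nu$ of $L$ is $\Lb\an{{\downarrow}\nu}$.

\begin{defn}
A \emph{test complex} for $(U,a)$ is a bounded $\ZZ^m$-graded complex $L$ of finite free $P$-modules, with homology of finite length, such that every shift $\lambda$ of $L_p$ satisfies $\lambda\in\Lambda$ and $h(\lambda)\le p$.
\end{defn}

\begin{thm}\label{exact}
If \eqref{star} fails, then $a\in\Sigma_j(U)$. If \eqref{star} holds, then
\[
a\in\Sigma_j(U)\iff H_j\Lb\an D\neq0\ \text{ for some test complex }L .
\]
Every $a\in\Sigma_j(U)$ is the degree of a $j$-th syzygy of a finitely generated module whose regularity is exactly $U$.
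\end{thm}

The proof occupies the rest of this section. After a translation we may assume that $a=0$. If \eqref{star} fails at $\lambda$, the module $k$ placed in degree $-\lambda$ is regular on $U$ and has a $j$-th syzygy of degree $0$. We may therefore assume \eqref{star}.

\subsection{From modules to test complexes}

Let $M$ be finitely generated, with $U\subseteq\reg_B(M)$ and $\Tor_j^R(M,k)_0\ne0$. Lemma \ref{subq}, with $J=\NN^m\setminus D$, gives $H_jN\an D\neq0$.

The differential of $N\an\Lambda=\bigoplus_\lambda N\an\lambda$ is the sum of the \v Cech differential, which preserves $\lambda$, and the Koszul differential, which lowers it. Over a field, each $N\an\lambda$ deformation retracts onto its homology. This homology is finite dimensional, being the cohomology of a coherent sheaf on $X$. The homological perturbation lemma \cite{Cr} provides a differential on $\Lb:=\bigoplus_\lambda H(N\an\lambda)$ and a homotopy equivalence with $N\an\Lambda$. All the maps and homotopies are finite sums of composites of the retraction data and the Koszul differential, so none of them increases $\lambda$. Hence $\Lb\an V$ and $N\an V$ have the same homology for all lower sets $V$.

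Give $H(N\an\lambda)$ the shift $\lambda$, and homogenize $\Lb$ to a free complex $L$ over $P$. By Lemma \ref{cyl}, $\Lb\an{{\downarrow}\nu}$ is exact unless $0\le\nu_i<n_i$ for all $i$, so $H(L)$ has finite length. By Lemma \ref{amp}, $L$ is a test complex, and $H_j\Lb\an D\neq0$.

\subsection{From test complexes to complexes of sheaves}

For a bounded complex $\FF$ of coherent sheaves on $X$, let $C(\FF)$ be the complex computing its hypercohomology that is built from the tensor product of the standard \v Cech complexes of the factors. Let $\KK$ be the sheafification of $K$, and set $\FF\an V:=C(\KK_V\otimes\FF)$. For $\FF=\widetilde M$, this has the same homology as $N\an V$. Call $\FF$ \emph{admissible} if
\[
H^q(X,\FF(-b))=0\quad\text{for all $b\in\ZZ^m$ and $q>\delta(b)$}.
\]
In that case $H_p\FF\an\lambda=0$ for $p<h(\lambda)$.

A \emph{diagram} $\Phi$ is a family of complexes $\Phi(\lambda)$, for $\lambda\in\Lambda$, with compatible maps $\Phi(\lambda')\to\Phi(\lambda)$ for $\lambda\le\lambda'$. Let $\Phi[L]$ be the total complex obtained from $L$ by replacing each $P(-\lambda)$ by $\Phi(\lambda)$, and each monomial entry by the corresponding map. This operation is exact in $\Phi$ and preserves pointwise quasi-isomorphisms. For a test complex $L$, one also has:
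\begin{equation}\label{const}
\text{if $\Phi$ is constant in one of the coordinates, then $\Phi[L]$ is exact.}
\end{equation}
Indeed, if $\Phi$ is constant in the $i$-th coordinate, $\Phi[L]$ depends only on $L/(t_i-1)L$. This is a bounded exact complex of graded free modules in the remaining variables, so it has a graded contracting homotopy.

\begin{prop}\label{realize}
For every test complex $L$ there are an admissible complex $\FF$ and a chain map $\varepsilon:\FF\an\Lambda\to\Lb$ with the following properties. It sends $\FF\an V$ into $\Lb\an V$ for each lower set $V$, and each induced map $\FF\an\nu\to\Lb\an\nu$ is surjective on homology.
\end{prop}

\begin{proof}
Let $\Phi(\lambda):=\KK_{{\downarrow}(\nn-\lambda)}$, with the inclusions as maps, and set $\FF:=\Phi[L][-m]$. Here $[-m]$ lowers homological degrees by $m$.

\smallskip
\emph{Step 1: one block.} Work on $\PP^{r-1}$, with variables $X_1,\dots,X_r$. For $b\in\ZZ$, consider the diagram
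\[
\psi_b(\lambda):=C(\KK_{\le r-\lambda}(-b))[-1],\qquad 0\le\lambda\le r .
\]
The complex $\KK_{\le r}$ is exact. For $\lambda\ge1$, the only homology of $\KK_{\le r-\lambda}$ is $\Omega^{r-\lambda}$, in degree $r-\lambda$. Bott's formula, valid over any field \cite[Th\'eor\`eme 1.1]{De}, says that $H^q(\Omega^p(c))=0$ except when $q=0$ and $c>p$, or $q=p$ and $c=0$, or $q=r-1$ and $c<p-r+1$. Hence:
\begin{enumerate}
\item[(a)] For $b>0$, the homology of $\psi_b(\lambda)$ lies in degree $-\lambda$, and is zero unless $1\le\lambda\le b$.
\item[(b)] For $b<0$, the homology of $\psi_b(\lambda)$ lies in degree $r-1-\lambda$.
\end{enumerate}
The coefficient of $(X_1\cdots X_r)^{-1}$ in $C^{r-1}(\KK_r)$ defines a chain map $C(\KK)[-1]\to k$, the trace. Let $k_\nu$ be the diagram equal to $k$ at $\lambda=\nu$ and to $0$ elsewhere. The exterior product followed by the trace gives morphisms of diagrams
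\[
\varepsilon_\nu:\Psi_\nu\to k_\nu,\qquad \Psi_\nu(\lambda):=C(\KK_\nu\otimes\KK_{\le r-\lambda})[-1],\qquad 0\le\nu\le r .
\]
Note that $\Psi_\nu$ is a sum of copies of $\psi_\nu[\nu]$, and that $\Psi_0=\psi_0$. We claim:
\begin{enumerate}
\item[(c)] The map $\varepsilon_0$ is the quotient by a constant subdiagram, followed by a quasi-isomorphism.
\item[(d)] For $\nu\ge1$, there is a morphism $Q\to\Psi_\nu$ whose composite with $\varepsilon_\nu$ is a quasi-isomorphism.
\end{enumerate}
For (c), take the subdiagram spanned by the section $1$ of $\KK_0=\OO$. The only other cohomology of the terms of $\KK$ is $H^{r-1}(\KK_r)=k$, which occurs only for $\lambda=0$ and is detected by the trace.

For (d), the sheaves $\KK_\nu\otimes\KK_p$ with $p<r-\nu$ have no cohomology. So $H_0\Psi_\nu(\nu)=H^{r-1}(\KK_\nu\otimes\KK_{r-\nu})$, and there is a cycle $z\in\Psi_\nu(\nu)$ with $\varepsilon_\nu(z)=1$. By (a), $H_0\Psi_\nu(\nu-1)=0$, so the image of $z$ in $\Psi_\nu(\nu-1)$ is the boundary of some $y$. Let $Q$ be the cone of $k_{[0,\nu-1]}\to k_{[0,\nu]}$, where $k_I$ is the diagram equal to $k$ on $I$, with identity maps, and to $0$ elsewhere. Then $y$ and $z$ define the required morphism.

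\smallskip
\emph{Step 2: $\FF$ is admissible.} For $b\in\ZZ^m$ one has $C(\FF(-b))=(\bigotimes_i\psi_{b_i})[L]$. By (c) and \eqref{const}, each factor $\psi_0$ can be replaced by $k_0$ without changing the homology. Now filter by the homological degree of $L$, and consider a basis element of $L_p$ with shift $\lambda$. By (a), it contributes only if $\lambda_i\le b_i$ for all $i$ with $b_i\ge0$. By (a) and (b), it then contributes in cohomological degree
\[
|\lambda|-p-\sum_{b_i<0}(n_i-1)\ \le\ \delta(\lambda)-\sum_{b_i<0}(n_i-1)\ \le\ \delta(b).
\]
The first inequality is $h(\lambda)\le p$. The second holds summand by summand in the definition of $\delta$, as the $i$-th summand is nondecreasing and at most $n_i-1$.

\smallskip
\emph{Step 3: the map $\varepsilon$.} The exterior product, followed by the product of the $m$ traces, gives chain maps $C(\KK\otimes\Phi(\lambda))[-m]\to k$ that are natural in $\lambda$. Applying $[L]$ yields $\varepsilon$. The part coming from $\KK_\nu\otimes\Phi(\lambda)$ is killed unless $\nu\ge\lambda$, so $\varepsilon$ respects lower sets. The induced map $\FF\an\nu\to\Lb\an\nu$ is $(\bigotimes_i\varepsilon_{\nu_i})[L]$. Apply the factors one at a time. Those with $\nu_i=0$ induce isomorphisms on homology, by (c) and \eqref{const}. The others induce surjections, by (d).
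\end{proof}

\subsection{From complexes of sheaves to modules}

For a coherent sheaf $\GG$, set $\Gamma_U(\GG):=\bigoplus_{u\in U}H^0(X,\GG(u))$.

\begin{lem}\label{sheaf}
The module $\Gamma_U(\GG)$ is finitely generated. It has no $H^0_B$, and its $H^1_B$ vanishes on $U$. Its regularity contains $U$ if and only if $\GG$ is admissible. The sheaf $\GG(c\one)$ is admissible for $c\gg0$.
\end{lem}

\begin{proof}
The module $\bigoplus_{b\ge u}H^0(\GG(b))$ is the module of sections of a coherent sheaf on the total space of $\bigoplus\OO(-e_i)$, which is proper over $\operatorname{Spec}R$. This gives finite generation.

The quotient of $\bigoplus_{b\in\ZZ^m}H^0(\GG(b))$ by $\Gamma_U(\GG)$ is $B$-torsion. So this quotient is $H^1_B(\Gamma_U(\GG))$, and $H^0_B(\Gamma_U(\GG))=0$. Regularity on $U$ thus means that $H^q(\GG(u-\nu))=0$ for $u\in U$, $\nu\in\NN^m$ and $|\nu|=q\ge1$. This follows from admissibility, since $\delta(\nu-u)\le q-1$, and implies it by Lemma \ref{amp}. Finally, the twists $u-\nu$ with $q\le\dim X$ are bounded below, so the last assertion follows from Serre vanishing.
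\end{proof}

\begin{proof}[End of the proof of Theorem \ref{exact}]
Let $L$ be a test complex with $H_j\Lb\an D\ne0$, and put $J:=\NN^m\setminus D$. As $\Lb$ is exact, $H_{j+1}\Lb\an J\neq0$. By \eqref{star}, $D$ contains all $\lambda\in\Lambda$ with $|\lambda|\le j$. Hence \eqref{hlow} gives $h\ge j+1$ on $J\cap\Lambda$.

Take $\FF$ and $\varepsilon$ as in Proposition \ref{realize}. For $\nu\in J\cap\Lambda$, one has $H_j\FF\an\nu=0$, and $\varepsilon$ is surjective on $H_{j+1}$. So the cone of $\FF\an\nu\to\Lb\an\nu$ has no $H_{j+1}$. The same then holds for $\FF\an J\to\Lb\an J$, and therefore
\begin{equation}\label{nonzero}
H_{j+1}\FF\an J\neq0 .
\end{equation}

We now replace $\FF$ by a sheaf, keeping admissibility and \eqref{nonzero}. Since $\delta(-c\one)=0$ for $c\gg0$, an admissible complex has no homology sheaf in negative homological degree. Suppose that its highest homology sheaf is in degree $p\ge1$. After truncation we may assume that $\FF_q=0$ for $q>p$. The monomials of degree $c\one$ embed $\FF_p$ in a sum $\GG$ of copies of $\FF_p(c\one)$, which is admissible for $c\gg0$. This defines a chain map $\FF\to\GG[p]$ that is injective on the $p$-th homology sheaf. Complete it to a triangle
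\[
\GG[p-1]\to\FF'\to\FF\to\GG[p].
\]
Then $\FF'$ is admissible and has no homology sheaf in degree $\ge p$. It satisfies \eqref{nonzero}, because $H_{j+1-p}\GG\an J=0$. After finitely many steps, $\FF$ is an admissible coherent sheaf.

By Lemma \ref{sheaf}, $M:=\Gamma_U(\FF)$ is finitely generated and regular on $U$. It vanishes outside $U$, and all its local cohomology vanishes on $U$. Hence
\[
\Tor_j^R(M,k)_0=H_jM\an D\simeq H_jN\an D\simeq H_{j+1}\FF\an J\ne0 .
\]

For the last assertion, let $x$ be a $k$-point of $X$. The only local cohomology of $\Gamma_U(\OO_x)$ is an $H^1_B$ with support $\complement U$, so its regularity is $U$. Adding it as a direct summand to a module that is regular on $U$ makes the regularity exactly $U$.
\end{proof}

\section{Explicit regions}

\subsection{Regions with distant corners}

Assume \eqref{star} and set $A:=\Lambda_{j+1}\setminus D$. If some coordinate vanishes identically on $A$, then $a\notin\Sigma_j(U)$ by \eqref{BC2}, or by Theorem \ref{general} applied to the ideal generated by $A$. In particular, for $j=0$ and $j=n$, the set $\Sigma_j(U)$ consists exactly of the degrees where \eqref{star} fails.

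\begin{thm}\label{hochster}
Assume \eqref{star}, and that for each $i$ the $i$-th coordinate takes exactly one positive value $\theta_i$ on $A$. Let $\Delta$ be the simplicial complex on $[m]$ whose minimal nonfaces are the supports of the elements of $A$, and set
\[
s:=\max_{\sigma\subseteq[m]}\big(h(\theta_\sigma)-|\sigma|\big).
\]
Then $a\in\Sigma_j(U)$ if and only if $\widetilde H_{j-1-s}(\Delta;k)\neq0$.
\end{thm}

\begin{proof}
Let $J$ be the ideal generated by $A$. Then $\sigma\in\Delta$ if and only if $\theta_\sigma\notin J$.

Suppose that $\widetilde H_{j-1-s}(\Delta;k)\ne0$. By the definition of $s$, the Koszul complex on $t_1^{\theta_1},\dots,t_m^{\theta_m}$, placed in degrees $s,\dots,s+m$, is a test complex $L$. One has $H_j\Lb\an{\NN^m\setminus J}=\widetilde H_{j-1-s}(\Delta;k)$. Since $h\ge j+1$ on $\Lambda\setminus D$, the group $H_j\Lb\an D$ maps onto this one. So $a\in\Sigma_j(U)$ by Theorem \ref{exact}.

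Conversely, suppose that $\widetilde H_{j-1-s}(\Delta;k)=0$. Let $c$ be the least size of a nonface. As $h\ge j+1$ on $A$, one has $s\ge j+1-c$. Also $\widetilde H_q(\Delta;k)=0$ for $q<c-2$. Hence $\widetilde H_q(\Delta;k)=0$ for all $q\le j-1-s$.

The minimal resolution $F_\bullet$ of $J$ comes from that of the Stanley--Reisner ideal of $\Delta$ by the flat substitution $t_i\mapsto t_i^{\theta_i}$. The only shift that can be relevant is $\theta$. By Hochster's formula \cite[Corollary 5.12]{MiS}, $\theta$ occurs in $F_p$ exactly when $\widetilde H_{m-p-2}(\Delta;k)\neq0$. This forces $m-p-2\ge j-s$, that is, $\kappa(\theta)=s+m\ge j+p+2$. Theorem \ref{general} gives $a\notin\Sigma_j(U)$.
\end{proof}

\begin{cor}
Suppose that, for each $i$, the $i$-th coordinates of any two minimal elements of $U$ are equal or differ by at least $\min\{n_i,j+1\}$. Then Theorem \ref{hochster} and the remark preceding it decide, for every $a$ satisfying \eqref{star}, whether $a\in\Sigma_j(U)$.
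\end{cor}

\begin{proof}
If $\lambda\in A$ and $\lambda_i>0$, then $\lambda-e_i\in D$ while $\lambda\notin D$. So $\lambda_i=a_i-u_i+1$ for some minimal element $u$ of $U$. As $1\le\lambda_i\le\min\{n_i,j+1\}$, at most one such value occurs.
\end{proof}

\subsection{Two factors}

Let $m=2$. Let $\Lambda^\circ_{j+1}$ be the set of elements of $\Lambda_{j+1}$ with both coordinates positive, and put
\[
\Theta_j:=\{(j+1,0),(0,j+1)\}\cup\{(p,\,j+2-p)\ \vert\ 2\le p\le j\}.
\]

\begin{thm}\label{two}
Let $1\le j<n$. If $j\ge\min\{n_1,n_2\}$, then $\Sigma_j(U)=\Lambda^\circ_{j+1}+\complement U$. Otherwise
\[
\Sigma_j(U)=\big(\Lambda^\circ_{j+1}+\complement U\big)\ \cup\ \bigcap_{\nu\in\Theta_j}\big(\nu+\complement U\big).
\]
\end{thm}

\begin{proof}
Suppose first that some $\lambda\in\Lambda^\circ_{j+1}$ is not in $D$. To show that $a\in\Sigma_j(U)$, we may assume \eqref{star}. Take the Koszul complex on $t_1,t_2$ with shifts $\lambda-\one$, then $\lambda-e_1$ and $\lambda-e_2$, then $\lambda$, in degrees $j-1$, $j$ and $j+1$. It is a test complex. Only its last shift lies outside $D$, so $H_j\Lb\an D=k$.

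Now suppose that $\Lambda^\circ_{j+1}\subseteq D$. Each element of $\Lambda_j$ lies below an element of $\Lambda^\circ_{j+1}$, so \eqref{star} holds, and $A\subseteq\{(j+1,0),(0,j+1)\}$. If this inclusion is strict, as it must be for $j\ge\min\{n_1,n_2\}$, then a coordinate vanishes on $A$ and $a\notin\Sigma_j(U)$.

In the remaining case Theorem \ref{hochster} applies, with $\theta=(j+1,j+1)$ and $\Delta=\{\emptyset\}$. As $h(0)=0$ and $h((j+1)e_i)=j+1$, one has $s=\max\{j,h(\theta)-2\}$. So $a\in\Sigma_j(U)$ if and only if $s=j$, that is, $\delta(\theta)\ge j$. Since $n_i-1\ge j$, this fails exactly when some $\nu\in D$ satisfies $\sum(j+1-\nu_i)^+\le j$. Equivalently, $D$ contains $(p,j+2-p)$ for some $1\le p\le j+1$. The values $p=1$ and $p=j+1$ are excluded, because $(0,j+1)$ and $(j+1,0)$ are not in $D$. Thus $a\in\Sigma_j(U)$ if and only if $D\cap\Theta_j=\emptyset$.
\end{proof}

On $\PP^1\times\PP^1$, with $U=\NN^2$ and $j=1$, the intersection contributes the single extra degree $(1,1)$. This is the syzygy of the hypersurface studied in \cite[Section 4.5]{BC}.

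\subsection{First syzygies}

For $j=1$ we can list all bounds of the shape \eqref{BC1} or \eqref{BC2} with shifts in $\NN^m$.

\begin{prop}
Assume that all $n_i\ge2$, and let $T\subseteq\NN^m$ be finite and nonempty. Let $\Gamma$ be the graph on $[m]$ with an edge $il$, or a loop if $i=l$, whenever $e_i+e_l$ lies below an element of $T$. Then
\[
\Supp\Tor_1^R(M,k)\subseteq T+\complement\reg_B(M)
\]
holds for all finitely generated $M$ if and only if $\Gamma$ is connected and has a loop.
\end{prop}

The bound \eqref{BC2} is the case of a star with a loop at its center.

\begin{proof}
The inclusion holds for all $M$ exactly when $0\notin\Sigma_1(U)$ for $U:=-T+\NN^m$.

Suppose that $\Gamma$ is connected and has a loop, so that \eqref{star} holds. Number the vertices so that $2e_1\in D$ and each $l>1$ is adjacent to some $l'<l$. Set $V_1:=\{0,e_1,2e_1\}$ and $V_l:=V_{l-1}\cup\{e_l,e_l+e_{l'}\}$. Each of the sets $W=V_1,V_2\setminus V_1,\dots$ is an initial segment of a half-line in $\NN^m$ parallel to an axis. By \eqref{hlow}, $h\ge3$ on the rest of this half-line. Lemmas \ref{cyl} and \ref{amp} give $H_1N\an W=0$, and so $H_1N\an{V_m}=0$. Since $h\ge2$ on $\Lambda\setminus V_m$, it follows that $H_1N\an D=0$, and Lemma \ref{subq} concludes.

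For the converse we may assume \eqref{star}. If $\Gamma$ is disconnected, the Koszul complex on $t_1,\dots,t_m$ is a test complex with $H_1\Lb\an D=\widetilde H_0(\Gamma;k)\neq0$. If $\Gamma$ has no loop, then $T\subseteq\{0,1\}^m$. Each $\nu\in D^+$ then has at most one coordinate above $1$, so $h(2\one_\sigma)\le|\sigma|+1$. Hence the Koszul complex on $t_1^2,\dots,t_m^2$, starting in degree $1$, is a test complex, and $H_1\Lb\an D=k$.
\end{proof}

\subsection{Two examples}

If Theorem \ref{hochster} applies with $\theta=\one$, then $s=0$, since $h(\lambda)\le|\lambda|$ and $h(0)=0$. The criterion becomes $\widetilde H_{j-1}(\Delta;k)\ne0$.

\begin{exmp}\label{rp2}
Let $m=6$, with arbitrary $n_i$, and let $\Delta$ be the six-vertex triangulation of the real projective plane, as in Reisner's example \cite{Re}. It contains all edges, and its minimal nonfaces are ten triangles. Let $U$ be generated by the vectors $-\lambda$, where $\lambda\in\NN^6$ has $|\lambda|=3$ and support in $\Delta$. For $a=0$ and $j=2$, condition \eqref{star} holds, and $A$ consists of the ten missing triangles. Therefore
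\[
0\in\Sigma_2(U)\iff\widetilde H_1(\Delta;k)\ne0\iff\operatorname{char}k=2 .
\]
\end{exmp}

Theorem \ref{exact} also applies outside the range of Theorem \ref{hochster}.

\begin{exmp}
Let $m=j=3$, $n_i\ge5$, $a=0$ and
\[
I:=(t_1^4,\,t_2^4,\,t_1^2t_3^2,\,t_2^2t_3^2)\ \subset\ I':=(t_1^2,t_2^2).
\]
Let $U$ be generated by the $-\lambda$ with $\lambda\in\Lambda_4$ and $t^\lambda\notin I$. Let $L$ be the cone of the comparison map between the minimal resolutions of $I$ and $I'$, placed so that the generators of $I'$ are in degree $3$. Its homology $I'/I$ has finite length. The shifts of $L_3$ and $L_4$ have size $2$ and $4$, and $h\le5$ on all the other shifts, so $L$ is a test complex. The only shift of $L_4$ in $D$ is $(2,2,0)$. Hence $H_3\Lb\an D=k$ and $0\in\Sigma_3(U)$.
\end{exmp}

The shifts of a test complex lie in a finite box, but we know no bound on the ranks that may be needed.

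\begin{ques}\label{question}
In Theorem \ref{exact}, can the total rank of $L$ be bounded by a computable function of $\nn$?
\end{ques}

\end{document}
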